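\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,a4,parskip,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\het}{H^2_{\text{\'et}}}
\newcommand{\hcr}{H^2_{\mathrm{cris}}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Picard numbers of K3 surfaces with a wild automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

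\begin{abstract}
We determine the Picard numbers and heights of K3 surfaces with an automorphism of order $p$ in characteristic $p$, for every $p$ and over every algebraically closed field. A generic non-supersingular such surface is either ordinary of Picard number $9$, $13$ or $17$, or it has height $p-1$ and its N\'eron--Severi lattice is one of $86$ lattices, all of which occur. The case $p=11$ contains a theorem of Sch\"utt.
\end{abstract}
\maketitle

\section{Introduction}

Over $\C$, automorphisms of prime order of K3 surfaces are classified by lattices, and the generic Picard number in each family can be read off from a period domain. This method does not apply directly to wild automorphisms, by which we mean those whose order equals the characteristic $p$. They exist only for $p\leq 11$ \cite{DK2}. For $p=11$, Dolgachev and Keum \cite{DK3} related the surfaces to the family $y^2=x^3+\varepsilon x^2+t^{11}-t$, and Sch\"utt \cite{S} proved by counting points that its generic Picard number is $2$. We solve the corresponding problem for all $p$.

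Let $k$ be an algebraically closed field of characteristic $p>0$. A \emph{pair} $(X,\varphi)$ is a K3 surface in characteristic $p$ with an automorphism of order $p$. It is \emph{generic} if, together with some invariant ample class, it is a geometric generic point of an irreducible component of the moduli space of such triples. Supersingular surfaces have Picard number $\rho=22$, so the problem concerns surfaces of finite height $h$. For these, we say that $\varphi$ is of the \emph{first kind} if it acts trivially on $\NS(X)^\perp\subset\het(X,\Q_l(1))$, and of the \emph{second kind} otherwise.

\begin{Theorem}\label{thm}
Let $(X,\varphi)$ be a generic pair which is not supersingular.
\begin{enumerate}[(i)]
\item If $\varphi$ is of the first kind, then $h=1$ and $(p,\rho)=(2,9)$, $(3,13)$ or $(5,17)$.
\item If $\varphi$ is of the second kind, then $h=p-1$ and $\varphi$ acts trivially on $\NS(X)$.
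\end{enumerate}
\end{Theorem}

We also find all invariants that occur, generically or not. Call a lattice $S$ \emph{admissible} if it is the invariant lattice of a non-symplectic automorphism of order $p$ of a complex K3 surface. These lattices are listed in \cite{N3,AST}. Write $r=\rk S$ and $S^\vee/S\cong(\Z/p)^a$. For $p=2$, put $\delta=0$ if $x^2\in\Z$ for all $x\in S^\vee$, and $\delta=1$ otherwise. Set
\[
m=\frac{22-r}{p-1},\qquad
w(S)=\begin{cases}
(m-a)/2-1&\text{if }p=2,\ \delta=0,\ r\equiv 6\bmod 8,\\
(m-a)/2&\text{otherwise.}
\end{cases}
\]

\begin{Theorem}\label{thm2}
Let $h,\rho$ be positive integers, with $\rho$ even if $k=\bar\F_p$.
\begin{enumerate}[(i)]
\item There is a pair of the first kind over $k$ with height $h$ and Picard number $\rho$ if and only if $\rho\leq 22-2h$ and one of the following holds:
\[
p=2,\ h\leq 3,\ \rho\geq 9;\qquad p=3,\ h=1,\ \rho\geq 13;\qquad p=5,\ h=1,\ \rho\geq 17.
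\]
\item There is a pair of the second kind over $k$ with height $h$, Picard number $\rho$ and $\NS(X)^\varphi\cong S$ if and only if $S$ is admissible and
\[
h=j(p-1)\text{ with }j\in\{1,\dots,w(S)\},\qquad r\leq\rho\leq 22-2h,\qquad \rho\equiv r\bmod (p-1).
\]
\end{enumerate}
\end{Theorem}

The parity condition over $\bar\F_p$ is forced by the Tate conjecture. For $p=2,3,5,7,11$ there are $75,24,7,5,3$ admissible lattices, and for $p>11$ one has $m=a=1$. Evaluating $w$ on the lists gives the following summary for the second kind.
\[
\begin{array}{c|c|c|c}
\hline
p&\text{lattices that occur}&\text{generic Picard numbers}&\text{all finite heights}\\
\hline
2&63&1,2,\dots,19&1,2,\dots,10\\
3&17&2,4,\dots,18&2,4,6,8,10\\
5&3&2,6,10&4,8\\
7&2&4,10&6\\
11&1&2&10\\
\hline
\end{array}
\]

The last row contains Sch\"utt's theorem, and the two rows above it overlap with recent classifications of finite symplectic groups. For $p=7$, Wang and Zheng \cite{WZ} proved that finite height forces $h=6$ and $\rho\in\{4,10\}$; their argument for the divisibility of $h$ by $p-1$ is the one used below. For $p=5$, Nukui \cite{Nu} found the heights $1,4,8$. Both papers use the geometry of fixed loci developed in \cite{DK1,Ke}. Translations by $p$-torsion sections were studied in \cite{IL}. Our approach avoids fixed loci and thereby covers $p=2$ and $3$, which account for $80$ of the $86$ lattices. It also gives the dimensions of all strata (Proposition \ref{prop:strata}).

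Section \ref{s:back} collects what we need on lattices and crystals. In Section \ref{s:generic} we lift pairs to characteristic zero and deduce Theorem \ref{thm} and the necessity of the conditions in Theorem \ref{thm2}. Existence is proved in Section \ref{s:exist}.

\section{Background}\label{s:back}

\subsection{Lattices}\label{ss:lat}

We write $U$ for the hyperbolic plane and $L_l=L\otimes\Z_l$. A \emph{root} is a vector of square $-2$. Call a $\Z_p$-lattice \emph{split}, resp.\ \emph{quaternionic}, if the anisotropic kernel of its quadratic space has dimension $0$, resp.\ $4$. Even unimodular $\Z_p$-lattices of rank at least $3$ contain $U$, so
\begin{equation}\label{eq:quat}
L'(p)\text{ is not quaternionic if $L'$ is even unimodular.}
\end{equation}

Let $\varphi$ be an automorphism of order $p$ of a complex K3 surface with second cohomology $\Lambda$. Let $\zeta$ be its eigenvalue on the $2$-form, with minimal polynomial $f$ of degree $e\in\{1,p-1\}$. Put
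\[
\cO=\Z[\zeta],\qquad L=\ker f(\varphi)\subset\Lambda,\qquad P=L^\perp,\qquad \Lambda_\varphi=(\Lambda^\varphi)^\perp.
\]
Then $L$ is a free $\cO$-module of some rank $m$, with discriminant group $(\Z/p)^a$. If $\zeta\neq1$, then $P$ is admissible and we put $w=w(P)$. If $\zeta=1$, then $p\leq7$ and $P=\Lambda_\varphi$ has no roots. In that case $L$ is given by \cite{N1,GS}, and we define $w$ by the table:
\[
\begin{array}{c|cccc}
p&2&3&5&7\\
\hline
L&U^3\oplus E_8(2)&U\oplus U(3)^2\oplus A_2^2&U\oplus U(5)^2&U(7)\oplus\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)\\
(m,a,w)&(14,8,3)&(10,6,1)&(6,4,1)&(4,3,0)
\end{array}
\]

\begin{Lemma}\label{lem:w}
Let $e=1$. Then $L_p$ contains $U^w$. Either $w=\lfloor(m-a)/2\rfloor$, or $w=(m-a)/2-1$ and $L_p$ is quaternionic.
\end{Lemma}

\begin{proof}
For $\zeta=1$ this follows from the table, as $A_2^2$ is anisotropic over $\Q_3$. For $\zeta=-1$, write $L_2=L'\oplus L''(2)$ with $L',L''$ unimodular of ranks $m-a$ and $a$. Here $L'$ is even, and $L''$ is even exactly if $\delta=0$. An even unimodular $\Z_2$-lattice has the form $U^i$ or $U^{i}\oplus A_2$.

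If $\delta=1$, then $L''$ represents a unit $u$. As $A_2$ represents $-2u$, the lattice $A_2\oplus\langle 2u\rangle$ contains $U$. Hence $L_2\supset U^{(m-a)/2}$.

If $\delta=0$, then $4\mid m$ and $\det L=2^a$, so $A_2$ occurs in both or neither of $L',L''$. By Milgram's formula, it occurs in $L''$ exactly if the signature $4-m$ is $4$ modulo $8$, that is, if $r\equiv6\bmod 8$. The anisotropic kernel is then $A_2\oplus A_2(2)$.
\end{proof}

\subsection{Finite height}

Let $W=W(k)$ and let $X$ have finite height $h$. By \cite[1.6.1]{Ka}, the crystal $H=\hcr(X/W)$ decomposes as
\[
H=H_-\oplus(M\otimes W)\oplus H_+ .
\]
Here $H_\pm$ are isotropic and mutually dual of rank $h$ and slope $1\pm1/h$, and $M=H^{F=p}$ is a unimodular $\Z_p$-lattice of rank $22-2h$. On $H_-$ we have $V=pF^{-1}$, with $V^hH_-=pH_-$. The Hodge filtration on $H/p$ satisfies
\begin{equation}\label{eq:fil}
\Fil^2\subset H_+/p,\qquad \Fil^1=E\oplus(M\otimes k)\oplus H_+/p,\qquad E=VH_-/pH_-.
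\end{equation}
Since $\NS(X)/p$ injects into $H/p$ \cite{De}, the lattice $\NS(X)_p$ is primitive in $M$. In particular $\rho\leq 22-2h$.

\begin{Lemma}\label{lem:torelli}
\begin{enumerate}[(i)]
\item Let $\gamma$ be an isometry of $\NS(X)$ which fixes an ample class and acts as $\epsilon=\pm1$ on the discriminant group. Then $\gamma$ comes from an automorphism acting as $\epsilon$ on $\NS(X)^\perp$. This automorphism lifts, with $X$ and all its line bundles, to a finite extension of $W$.
\item $M$ is split.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq:fil}, $\NS(X)\otimes k$ injects into $H^1(X,\Omega^1)$. So the deformation space of $X$ with all its line bundles is smooth over $W$ (cf.\ \cite{De,LMau}). Choose a $W$-point, with geometric generic fibre $Y$. Then $\NS(Y)=\NS(X)$. The Torelli theorem realises $\gamma\oplus\epsilon$ on $Y$, and the automorphism specialises by the theorem of Matsusaka and Mumford. This gives (i).

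The filtration defined by the lift meets $H_-[1/p]$ with $\dim\Fil^1\geq h-1$, and $h-1$ is the sum of the slopes. So $H_-[1/p]$ is a weakly admissible subobject. It corresponds to an isotropic subrepresentation $I\subset\het(Y,\Q_p(1))$. The Hodge weights $0$ and $2$ lie in $H_-[1/p]$ and its dual, so the crystalline comparison theorem gives an isometry $I^\perp/I\cong M\otimes\Q_p$. As $\Lambda_p$ is split, (ii) follows.
\end{proof}

Now let $\varphi$ be an automorphism of $X$ with $\varphi^p=1$. The endomorphisms of the isocrystal $H_-[1/p]$ form a division algebra. So the minimal polynomial $f$ of $\varphi$ on $H_-$ is $x-1$ or the cyclotomic polynomial $\Phi_p$. Put $e=\deg f$. As $W[x]/f$ is a discrete valuation ring, $H_-$ is free over it, and
\[
h=ej\quad\text{for an integer } j .
\]
We shall use the Tate conjecture for K3 surfaces over finitely generated fields \cite{MP,KMP,IIK}. We also use that characteristic polynomials of correspondences are rational and agree in $l$-adic and crystalline cohomology \cite{KM}.

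\begin{Lemma}\label{lem:f}
One has $f(\varphi)=0$ on $\NS(X)^\perp$, in $l$-adic and in crystalline cohomology. In particular, $\varphi$ is of the first kind exactly if $f=x-1$.
\end{Lemma}

\begin{proof}
It suffices to show that the summand $J=f(\varphi)\het(X,\Q_l(1))$ is algebraic. Its crystalline counterpart has slope $0$ after the Tate twist. Spread out $(X,\varphi)$ over a smooth variety over a finite field so that this holds at every point. At a closed point, the eigenvalues of Frobenius on $J$ have absolute value $1$ at all places. They are therefore roots of unity, of bounded order. By the Tate conjecture for that fibre, Frobenius itself has bounded finite order on $J$. By Chebotarev's theorem the monodromy group of $J$ has finite exponent, so it is finite. Now apply the Tate conjecture to the generic fibre.
\end{proof}

\subsection{Supersingular surfaces}

If $X$ is supersingular, then $\NS(X)$ is $p$-elementary of determinant $-p^{2\sigma}$, where $\sigma\geq1$ is the Artin invariant. For $p=2$ it has $\delta=0$ \cite{A1,RS}.

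\begin{Lemma}\label{lem:ss}
\begin{enumerate}[(i)]
\item If $\NS(X)_p$ contains a split unimodular lattice of rank $22-2j$, then $\sigma\leq j-1$.
\item A family of supersingular K3 surfaces of Artin invariant $\sigma$ has at most $\sigma-1$ moduli.
\end{enumerate}
\end{Lemma}

\begin{proof}
The spaces $\NS(X)\otimes\Q$ and $\Lambda\otimes\Q$ have the same determinant. Their Hasse invariants agree at all $l\neq p$ and differ at $\infty$, hence differ at $p$. So $\NS(X)_p$ is quaternionic, and so is the complement of the given sublattice. This complement has rank $2j$, so $\sigma\leq j$, and \eqref{eq:quat} excludes equality.

For (ii), note that $\NS(X)\otimes W$ has colength $\sigma$ in $H$. So $\NS(X)$ spans at least $21-\sigma$ dimensions in $H^1(X,\Omega^1)$. The first order deformations preserving $\NS(X)$ thus form a space of dimension at most $\sigma-1$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s:generic}

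\subsection{Strategy}

We consider the pairs of given height whose N\'eron--Severi lattice contains a given lattice $N$. Lifting to characteristic zero bounds the dimension of this locus from below, and the Kodaira--Spencer map bounds it from above. The two bounds agree, and they drop when the height or the rank of $N$ grows. This determines the generic invariants.

\subsection{Lifting}

The following argument is modelled on the quasi-canonical liftings of Nygaard and Ogus \cite{NO} and on Jang's liftings of weakly tame automorphisms \cite{J}.

\begin{Proposition}\label{prop:lift}
Let $X$ have finite height and $\varphi^p=1$. Then $(X,\varphi)$ lifts, with all line bundles, to a finite extension of $W$. The lift acts on the $2$-form by a root of $f$.
\end{Proposition}

\begin{proof}
Let $e=1$. By Lemma \ref{lem:f}, $\varphi$ acts by one sign $\epsilon$ on the complements of $\NS(X)$ in the unimodular lattices $M$ and $\het(X,\Z_l(1))$. Hence it acts as $\epsilon$ on the discriminant group. Lemma \ref{lem:torelli} gives a liftable automorphism with the same action on $\het$. It equals $\varphi$, because that action is faithful \cite[Thm.~1.4]{Ke}.

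Let $e>1$, so that $p$ is odd. We use the following theorem (\cite{De}, see also \cite{LZ,O}). Let $C'\to C$ be a surjection of Artinian local $W$-algebras with residue field $k$, whose kernel has nilpotent divided powers compatible with those on $p$. Then the lifts of a K3 surface $X_C$ correspond, functorially, to the isotropic lines in $\hcr(X_C/C')$ lifting $\Fil^2$. A line bundle lifts exactly if its class is orthogonal to the line.

Put $R=W[\zeta]$ with $\zeta$ a root of $f$, and write $f=(x-\zeta)f_1$. Since $\zeta^{-1}\neq\zeta$, the polynomial $f$ divides $f_1(x)f_1(x^{-1})$ in $R[x^{\pm1}]$. So if $f(\varphi)v=0$, then $f_1(\varphi)v$ is isotropic and is multiplied by $\zeta$ under $\varphi$.

The module $T=\NS(X)^\perp\subset H$ is free over $W[x]/f$. A generator of $\Fil^2$ is an invariant vector of $T/p$, so it has the form $f_1(\varphi)v$ with $v\in T/p$. The maximal ideal of $R/p\cong k[\pi]/\pi^{p-1}$ has nilpotent divided powers. Lift $v$ to $v_1\in T\otimes R/p$. The line through $f_1(\varphi)v_1$ defines a lift $X_1$ over $R/p$, to which $\varphi$ and all line bundles extend.

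Let $T'$ be the complement of $\NS(X)$ in the free $R$-module $H'=\hcr(X_1/R)$. It is a direct summand with $T'/p=T\otimes R/p$. The functorial isomorphism $H'[1/p]\cong H\otimes R[1/p]$ of \cite{BO} shows that $f(\varphi)=0$ on $T'$. Lift $v_1$ to $v_2\in T'$. The line through $f_1(\varphi)v_2$ defines compatible lifts of $X_1$, $\varphi$ and all line bundles over the rings $R/p^i$. They algebraise because an ample bundle lifts.
\end{proof}

Every pair of finite height thus has the same $f$ and the same lattice $P\subset\NS(X)$ as a complex K3 surface with an automorphism of order $p$. We apply the notation of \ref{ss:lat} to it.

\subsection{Height strata}\label{ss:strata}

Fix $f$, a hyperbolic lattice $N$ of rank $22-en$ with an isometry of order dividing $p$, and an invariant $\lambda\in N$. Let $\cM$ be the stack over $\Z_{(p)}$ of K3 surfaces with an automorphism $\varphi$ and a primitive equivariant embedding of $N$ into the Picard lattice, such that $\varphi^p=1$, the class $\lambda$ is ample, and $f(\varphi)=0$ on $N^\perp\subset\het$. This is a Deligne--Mumford stack of finite type, unramified over the moduli of polarised K3 surfaces. By the local Torelli theorem, $\cM_\Q$ has pure dimension
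\[
d=\begin{cases}n-2&\text{if }e=1,\\ n-1&\text{if }e>1.\end{cases}
\]
Let $Z(N,j)\subset\cM_k$ be the reduced locus of height $ej$. At a $k$-point of it, let $M_N$ be the complement of $N$ in $M$. This is free of rank $n-2j$ over $\Z_p[x]/f$.

\begin{Proposition}\label{prop:strata}
Each component of $Z(N,j)$ has dimension $d-j+1$, and its geometric generic member has $\NS=N$. At a smooth point, the Kodaira--Spencer map $v\mapsto\nabla_v\,\omega$, where $\omega$ generates $\Fil^2$, has image
\begin{equation}\label{eq:KS}
E^\varphi\oplus(M_N\otimes k)^\varphi\subset\Fil^1/\Fil^2 .
\end{equation}
Moreover, $Z(N,j)$ lies in the closure of $Z(N,1)$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:lift} and semicontinuity of fibre dimension, $\cM_k$ has dimension at least $d$ at each point of finite height. Inside the locus $\{h\geq i\}$, the locus $\{h>i\}$ is locally given by one equation \cite{A1}. All finite heights on $\cM_k$ are multiples of $e$. So $\{h\geq ej\}$ is locally cut out, as a set, by $j-1$ equations. This gives the lower bound $d-j+1$.

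The upper bound is an equivariant form of the computation in \cite{GK}. Work on a smooth chart of $Z(N,j)$, with relative crystalline cohomology $\cH$. By \cite[2.4.2]{Ka}, $H_-$ extends to a subcrystal $\cH_-$ which is locally a direct summand. The spaces $E$ form the kernel of the horizontal map $V^{h-1}$ on $\cH_-/p$, so they form a horizontal subbundle. As $\omega$ is orthogonal to $E$ and $N$, so is $\nabla_v\,\omega$. Since the base is reduced, $\varphi$ fixes $\omega$ and hence $\nabla_v\,\omega$. By \eqref{eq:fil}, the injective Kodaira--Spencer map therefore takes values in \eqref{eq:KS}.

If $e=1$, this space has dimension $(j-1)+(n-2j)$. If $e>1$, it has dimension at most $j+(n-2j)$, because $H_-/p$ and $M_N\otimes k$ consist of $j$ and $n-2j$ Jordan blocks. Both numbers equal $d-j+1$. This proves the claims on the dimension and the image.

Suppose that the generic member of a component had $\NS=N'\supsetneq N$. Then $\rk N'>\rk N$, and the component would be dominated by $Z(N',j)$, which has smaller dimension. Finally, the strata with $j>1$ have dimension less than $d$, which gives the last claim.
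\end{proof}

\subsection{Consequences}

\begin{Corollary}\label{cor:nec}
Every pair of finite height $ej$ satisfies $j\leq w$. The conditions in Theorem \ref{thm2} are necessary.
\end{Corollary}

\begin{proof}
The complement $M_P$ of $P$ in $M$ is free of rank $m-2j$ over $\Z_p[x]/f$ and has discriminant group $(\Z/p)^a$. If $e>1$, then $\varphi$ acts trivially on $P$, so this group is a quotient of $M_P^\vee/(\varphi-1)M_P^\vee\cong\F_p^{m-2j}$. Hence $a\leq m-2j$ in all cases.

It remains to exclude equality in the second alternative of Lemma \ref{lem:w}. There $M_P$ is Witt equivalent to $L_p$, since $M$ and $\Lambda_p$ are split, so it is quaternionic. Equality would give $M_P=L'(p)$ with $L'$ unimodular. Moreover $L'$ would be even, as $\delta=0$ if $p=2$. This contradicts \eqref{eq:quat}.

The conditions on $\rho$ hold because $\NS(X)$ contains $P$ and an invariant ample class, and $e\mid 22-\rho$ by Lemma \ref{lem:f}.
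\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\lambda$ be the given ample class and $N$ the saturation of $P+\Z\lambda$ in $\NS(X)$. By Proposition \ref{prop:strata}, the triple $(X,\varphi,\lambda)$ is a specialisation of one with $h=e$ and $\NS=N$. Being generic, it has these invariants itself. For the second kind, $N=P=\NS(X)^\varphi$. For the first kind, $\rk N=23-m$, and $p\leq5$ by Corollary \ref{cor:nec}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s:exist}

\subsection{Strategy}

Fix $(\Lambda,\varphi)$ as in \ref{ss:lat}, let $1\leq j\leq w$, and put $h=ej$. The main step is to attain the largest Picard number. The smaller ones will follow by deformation.

\begin{Proposition}\label{prop:max}
There is a pair over $\bar\F_p$ with the given $f$ and $P$, of height $h$ and Picard number $22-2h$.
\end{Proposition}

For $h>1$ we choose a complex family with generic Picard number $22-2h$ whose closure contains one surface $Y_0$ of known good reduction. Near the reduction of $Y_0$, the locus of height at least $h$ turns out to be too large to be supersingular.

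\subsection{The surface $Y_0$}

If $h=1$, then $p=2$, $3$ or $5$. We let $Y_0$ be the elliptic modular surface for $\Gamma_1(7)$, $\Gamma_1(8)$ or $\Gamma(4)$ respectively. It is a K3 surface with good reduction at $p$. Its transcendental lattice $T_0$ has rank $2$ and determinant $7$, $8$ or $16$, so $(T_0)_p\cong U$.

If $h>1$, then $p=2$ or $e>1$. We take the following elliptic K3 surface over $\Q$ (cf.\ \cite{Ko,S}). The table lists the singularities of the Weierstrass model.
\[
\begin{array}{c|l|l|l}
\hline
p&Y_0&\text{over }\Q&\text{additional ones mod }p\\
\hline
2,3&y^2+t^2(t-1)^2y=x^3&3E_6&\text{none, resp. }A_2\\
5&y^2=x^3+t^3x+t^7&E_7+E_8&A_4\\
7&y^2+xy=x^3+t^7&A_6+E_8&A_6\\
11&y^2+xy=x^3+t^{11}&A_{10}&A_{10}\\
\hline
\end{array}
\]
For $p=3$ the reduction is quasi-elliptic, with the new singular point at $t=-1$. All singularities are rational double points. By simultaneous resolution \cite{A2}, $Y_0$ therefore has potentially good reduction, with an algebraic space as model.

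Put $q=\max(p,3)$. The maps $x\mapsto\zeta_3x$, $(x,y,t)\mapsto(\zeta_5^3x,\zeta_5^2y,\zeta_5^2t)$ and $t\mapsto\zeta_qt$ respectively are non-symplectic automorphisms of order $q$. They fix the classes of the zero section and the fibre components, which span a lattice of corank less than $2(q-1)$. So they have $m=a=1$, and the transcendental lattice $T_0$ has rank $q-1$ and determinant $q$. If $e>1$, we make $T_0$ an $\cO$-module through the power which acts on the $2$-form by $\zeta$.

\begin{Lemma}\label{lem:emb}
There is a primitive $\cO$-linear isometric embedding $T_0\subset L$ such that $(T_0)_p$ lies in a unimodular $\cO_p$-sublattice of $L_p$ of rank $2j$, which is split if $e=1$.
\end{Lemma}

\begin{proof}
Let $e=1$. As $L$ is indefinite with $m\geq a+2$ and $m\geq3$, it is unique in its genus \cite[1.13.3]{N2}. By the theorems of Hasse--Minkowski and Witt, it suffices to give the embedding locally. There is no obstruction over $\mathbb R$. At $p$, use Lemma \ref{lem:w}, together with $A_2^2\cong U^2$ over $\Z_2$ if $j>1$. For $l\neq p$ the lattice $L_l$ is unimodular. If $p=3$ or $5$, it contains $U^2$, into which every even binary lattice embeds primitively. If $p=2$, then $T_0$ represents $2$, and $L_l\supset\langle2\rangle\oplus U$ because $m\geq4$ or $L=\langle2\rangle\oplus U$. This again suffices.

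Let $e>1$. Put $K=\Q(\zeta)$ and $\theta=\zeta-\zeta^{-1}$, and let $K^+$ be the real subfield. As $\theta^{p-2}$ generates the different, we can write
\[
x\cdot y=\Tr_{K/\Q}\bigl(\theta^{2-p}\eta(x,y)\bigr)
\]
on $L$ and on $T_0$, with $\eta$ skew-hermitian and $\cO$-valued. On $L/\theta L$ the form $\eta$ is alternating of rank $m-a=2w$. Lifting a basis of a non-degenerate subspace gives a unimodular $L'\subset L_p$ of rank $2j$.

The quadratic form $Q(x)=\eta(x,x)/\theta$ over $K^+$ is integral, with polar form $\Tr_{K/K^+}(\eta/\theta)$. The polar form is perfect on $L'$ and on $L_l$ for $l\neq p$, so $Q$ represents all units there. Write $T_0=\cO x_0$. Then $u=Q(x_0)$ is a unit, since $\det T_0=p$. At each real place $L$ represents $u$, because $L$ and $T_0$ have their positive part at the same place. At that place $Q$ is indefinite, and it has $2m\geq4$ variables. Strong approximation \cite[104:3]{OM} gives $x\in L$ with $Q(x)=u$ and $x\in L'+pL_p$. As $u$ is a unit, $\cO x$ is primitive. So $x$ belongs to a lift of a basis of $L'/\theta L'$, and $x_0\mapsto x$ is the required embedding.
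\end{proof}

The primitive embedding of $T_0$ into $\Lambda$ is unique \cite[1.14.4]{N2}. We may thus mark $Y_0$ so that $T_0\subset L\subset\Lambda$ is its transcendental lattice. Let $X_0$ be its reduction over $\bar\F_p$. Recall that the cokernel of a specialisation map of N\'eron--Severi groups has no torsion prime to $p$.

\subsection{Proof of Proposition \ref{prop:max} for $h=1$}

The lattice $\NS(Y_0)_p$ is split and unimodular. By Lemma \ref{lem:ss}, $X_0$ is not supersingular. So it is ordinary, with $\NS(X_0)=T_0^\perp$.

Choose a primitive $v\in L\cap T_0^\perp$ with $v^2<-2$. If $\zeta=-1$, we also require that $v$ be orthogonal to none of the finitely many roots of the definite lattice $L\cap T_0^\perp$. This is clearly possible if $m\geq4$. If $m=3$, then $L=\langle2\rangle\oplus U$, and a generator has square $-14$ up to squares, so it will do. Let $N$ be the complement of $v$ in $\NS(X_0)$. Then $N\cap\Lambda_\varphi$ has no roots.

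No root of $\NS(X_0)$ is orthogonal to $N$. After changing the marking by reflections and a sign, $N$ therefore contains an ample class. Proposition \ref{prop:strata}, applied to the identity automorphism, gives an ordinary K3 surface with $\NS\cong N$. Similarly, no root of $N$ is orthogonal to $N^\varphi$, so we may choose this isomorphism such that $N^\varphi$ contains an ample class. Lemma \ref{lem:torelli} now realises $\varphi$. Thus $Z(N,1)$ is non-empty for the given $f$ and the given action on $N$. Its $\bar\F_p$-points have even Picard number at least $19$, hence $\rho=20$. \qed

\subsection{Proof of Proposition \ref{prop:max} for $h>1$}

\emph{Step 1: a complex family.}
Choose a primitive $\cO$-lattice $T$ of rank $2j$ with $T_0\subset T\subset L$ such that
\begin{itemize}
\item $T_p$ is unimodular, and split if $e=1$;
\item $T$ has signature $(2,2h-2)$;
\item no root of $\Lambda_\varphi$ is orthogonal to $T$.
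\end{itemize}
This is possible by weak approximation on the Grassmannian of subspaces containing $T_0$. The first two conditions are open and non-empty in the $p$-adic and real topologies, the first by Lemma \ref{lem:emb}. The third is Zariski open and non-empty, as $\rk T>\rk T_0$ and the definite lattice $\Lambda_\varphi\cap T_0^\perp$ has finitely many roots.

Let $N=T^\perp\subset\Lambda$. Then $N\supset P$, and $N_p$ is unimodular, and split if $e=1$. Choose a primitive $\lambda\in N^\varphi$ of positive square which is orthogonal to no root of $N$. These data define a stack $\cM$ as in \ref{ss:strata}, with $n=2j$. Let $\mathcal F$ be the Deligne--Mumford stack over $\Z_{(p)}$ of K3 surfaces with a primitive nef class of square $\lambda^2$; it is of finite type \cite{Mau,IIK}. Let $B\subset\mathcal F$ be the closure of the image of $\cM_\Q$. Its special fibre is empty or of pure dimension $d$.

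\emph{Step 2: $X_0$ lies on $B$.}
After changing the marking by reflections and a sign, $\lambda$ is nef on $Y_0$. The period of $Y_0$ lies in the period domain of the $\zeta$-eigenspace of $T\otimes\C$. The surfaces at very general nearby points of that domain have $\NS=N$ with $\lambda$ ample. By the Torelli theorem they come from $\cM(\C)$. Hence $(Y_0,\lambda)$ lies on $B$.

Let $\alpha$ be ample on $Y_0$. The walls of roots are locally finite in the positive cone. So for $s\gg0$, every root of $\NS(X_0)$ which is negative on $\lambda$ is negative on the ample class $s\lambda+\alpha$. By \cite[Prop.~4.5]{LM}, finitely many flops of the model make $s\lambda+\alpha$ nef on the special fibre. Flops change the specialisation map by reflections, so $\lambda$ becomes nef as well. Thus $X_0$ defines a point of $B$.

\emph{Step 3: the points of the special fibre.}
Any geometric point $X$ of the special fibre of $B$ is the reduction of a point of $\cM_\Q$ along a discrete valuation ring. So $N\subset\NS(X)$. The graph of $\varphi$ specialises to an integral correspondence $\gamma$ on $X$. On $\het$ it acts as an isometry of order $p$, with $f(\gamma)=0$ on $N^\perp$.

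If $X$ has finite height, then $\gamma$ acts on $H_-$ with characteristic polynomial a power of $f$. So $e$ divides the height. If $X$ is supersingular, we claim that
\begin{equation}\label{eq:sigma}
\sigma\leq d-j+1=\begin{cases}j-1&\text{if }e=1,\\ j&\text{if }e>1.\end{cases}
\end{equation}
For $e=1$ this is Lemma \ref{lem:ss}. For odd $p$, an isometry of $\NS(X)$ which extends to $\hcr(X/W)$ acts on the discriminant group with order dividing $p^\sigma+1$ \cite[\S3]{O}. So for $e>1$, $\gamma$ acts trivially there. Write $\NS(X)_p=N_p\oplus T'$, where $T'$ is free of rank $2j$ over $\cO_p$. The discriminant group is then a quotient of $T'^\vee/(\gamma-1)T'^\vee\cong\F_p^{2j}$. This proves \eqref{eq:sigma}.

\emph{Step 4: counting dimensions.}
The surface $X_0$ is supersingular. For $e>1$, this is because finite height would give $\rho\leq22-2e$, whereas $\rho(Y_0)=22-e$. For $p=2$, finite height would give $M\otimes\Q=\NS(Y_0)\otimes\Q_2$. This space has rank $20$ and determinant $-3$, so it is not split, against Lemma \ref{lem:torelli}.

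By Step 3, the locus of height at least $ej$ in the special fibre of $B$ is locally cut out by $j-1$ equations. So it has dimension at least $d-j+1$ at $X_0$. By \eqref{eq:sigma} and Lemma \ref{lem:ss}, the supersingular locus has dimension at most $d-j$. Hence $B$ has an $\bar\F_p$-point $X$ of finite height $h'\geq h$. From
\[
22-2h=\rk N\leq\rho(X)\leq22-2h'
\]
we get $h'=h$ and $\rho(X)=\rk N$. The index of $N$ in $\NS(X)$ is a power of $p$, and $N_p$ is unimodular, so $\NS(X)=N$. The nef class $\lambda$ is orthogonal to no root, hence ample. By Matsusaka--Mumford, $\varphi$ specialises to $X$. \qed

\subsection{Finite fields}

Proposition \ref{prop:strata} controls the Picard number only at generic points. To reach closed points, we show that the monodromy of the strata is large. The idea of deducing this from unipotent local monodromy comes from work of Chai and of D'Addezio and van Hoften, see \cite{DvH}.

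\begin{Proposition}\label{prop:finite}
Let $k=\bar\F_p$. If $Z(N,j)$ is non-empty and $\rk N$ is even, then some $k$-point of $Z(N,j)$ has $\NS=N$.
\end{Proposition}

\begin{proof}
For $n=2j$ this holds at every point, so let $n>2j$. Take a smooth connected chart $Z$ of the stratum, defined over a finite field, with a rational point $z$. The $F$-isocrystal $\mathcal T=(\cH/N)[1/p]$ is overconvergent (see \cite{Am}) and pure. We use two facts about it. Its geometric monodromy group $G$ is reductive \cite{AC}. Moreover, at some closed point the Frobenius torus of $\mathcal T(1)$ is a maximal torus of the arithmetic monodromy group \cite[Thm.~4.2.11]{DA}. It suffices to show that $G$ has no zero weight on $\mathcal T_z$. For then no Frobenius eigenvalue at such a point is a root of unity.

Extend scalars to $W[1/p]$. Let $\fg$ be the Lie algebra of skew endomorphisms of $\mathcal T_z$ commuting with $\varphi$, and let $\fm\subset\fg$ be that of $G$. Geometrically, $\fg$ is $\mathfrak{so}_n$ if $e=1$ and $\mathfrak{gl}_n^{e/2}$ if $e>1$. The three slopes give a grading $\fg=\bigoplus_{|i|\leq2}\fg_i$, where
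\[
\fg_{-1}=\Hom_\varphi(M',H_-)[1/p],\qquad M'=M/N_p .
\]
As $\fm$ is stable under Frobenius, it is graded. We shall prove that $\fm_{-1}=\fg_{-1}$. The trace form is non-degenerate on $\fm$, so this implies $\fm_1=\fg_1$. Since $M'\neq0$, the spaces $\fg_{\pm1}$ generate $\mathfrak{so}_n$, resp.\ $\mathfrak{sl}_n^{e/2}$. These have no zero weight on $\mathcal T_z$, as $n$ is even in the first case.

Suppose then that $\fm_{-1}\neq\fg_{-1}$. Let $D$ be the image of $\Hom_\varphi(M',H_-)$ in $\fg_{-1}/\fm_{-1}$. With $F$ and $V$ acting through $H_-$, it is a non-zero Dieudonn\'e module, and $V$ is nilpotent on $D/p$.

Evaluate $\cH$ on a lift $R=W[[t_1,t_2,\dots,t_{d-j+1}]]$ of the completion of $Z_k$ at $z$, with the Frobenius lift $\tau\colon t_i\mapsto t_i^p$. The operators $V^h/p$ on $\cH_-$ and $F/p$ on $\cH_-^\perp/\cH_-$ are horizontal isomorphisms. These two modules are thus unit-root crystals for a power of $\tau$. So they have horizontal bases over $R$, and both $F$-crystals are constant. We obtain an extension
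\[
0\to H_-\otimes R\to\cH_-^\perp/N\to M'\otimes R\to0
\]
on which $f(\varphi)=0$. The functor $\Hom_\varphi(M',-)$ is exact, because $M'$ is free over $\Z_p[x]/f$. Apply it, pull back along the identity of $M'$, and push out to $D$. This gives an extension of $F$-crystals
\[
0\to D\otimes R\to\cK\to R(-1)\to0
\]
with an integral operator $V\colon\cK\to\tau^*\cK$.

The monodromy group of the connection $\mathcal T$ over $R[1/p]$ lies in $G$ and acts trivially on the graded pieces of the slope filtration. So it is unipotent, with Lie algebra in $\fm_{-1}\oplus\fm_{-2}$. By the choice of $D$, it acts trivially on the fibre of $\cK[1/p]$. Hence $\cK[1/p]$ has a horizontal section $s$ lifting $1$, with $Fs=ps$ at the origin. As $Fs$ is horizontal too, $Fs=ps$ identically, so $Vs=\tau^*s$.

The section $s$ is integral. Otherwise some $p^is$ with $i>0$ would reduce to a non-zero $\bar s\in D\otimes R/p$ with $V\bar s=\tau^*\bar s$. This is impossible, since $V$ is nilpotent there and $\tau$ is injective.

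Now choose a $\varphi$-equivariant map $u\colon M'\to\Fil^1\subset(\cH_-^\perp/N)/p$ lifting the identity. It exists by \eqref{eq:fil} and the freeness of $M'$. Its image in $\cK/p$ is $s+y$ with $y\in D\otimes R/p$. Modulo $p$, Frobenius kills both $\Fil^1$ and $s$. So $Fy=0$, that is, $y$ has coefficients in $VD$. Consequently $\nabla_vu$ maps to zero in $D/VD$ for every tangent vector $v$ at $z$.

On the other hand, pairing with $\omega$ identifies $H_-/VH_-$ with $k$, and
\[
\nabla_vu(x)\cdot\omega=-x\cdot\nabla_v\,\omega\qquad(x\in M').
\]
Here we take $u$ to be the canonical splitting at the origin, as we may. The lattice $M'$ is dual to $M_N$. By \eqref{eq:KS}, the classes of $\nabla_vu$ therefore fill out $\Hom_\varphi(M',H_-/VH_-)$. This space surjects onto $D/VD\neq0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Necessity is Corollary \ref{cor:nec}. Conversely, let $h=ej$ and $\rho$ satisfy the conditions. Take the pair $(X,\varphi)$ of Proposition \ref{prop:max} and an invariant ample class $\lambda$. As $f(\varphi)$ kills $\NS(X)/P$, there is a primitive $\varphi$-stable lattice $N$ of rank $\rho$ with $P+\Z\lambda\subset N\subset\NS(X)$. The stratum $Z(N,j)$ is then non-empty, and any point of it with $\NS=N$ has the required invariants.

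If $\rho$ is even, Proposition \ref{prop:finite} gives such a point over $\bar\F_p$. If $\rho$ is odd, then $k$ contains $\overline{\F_p(t)}$. A smooth proper family over an infinite finitely generated field of characteristic $p$ has a closed fibre with the generic geometric Picard number \cite{Am}. By Proposition \ref{prop:strata}, this number is $\rk N$. \qed

\subsection{Remark}

Finite height has to be assumed in Theorem \ref{thm}. For instance, in characteristic $7$ every supersingular K3 surface of Artin invariant $3$ has an automorphism of order $7$ \cite{WZ}. These surfaces have two moduli, while the components with members of finite height have dimension at most $2$ by Proposition \ref{prop:strata}. So some components are entirely supersingular. We have not classified those. Nor do we claim that the pairs with a given invariant lattice form an irreducible family; our statements hold on every component.

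\begin{thebibliography}{99}

\bibitem{AC} Abe, T., Caro, D.: \emph{Theory of weights in $p$-adic cohomology}, Amer. J. Math. {\bf 140} (2018).

\bibitem{Am} Ambrosi, E.: \emph{Specialization of N\'eron--Severi groups in positive characteristic}, arXiv:1810.06481.

\bibitem{AST} Artebani, M., Sarti, A., Taki, S.: \emph{K3 surfaces with non-symplectic automorphisms of prime order}, Math. Z. {\bf 268} (2011).

\bibitem{A1} Artin, M.: \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ec. Norm. Sup. {\bf 7} (1974).

\bibitem{A2} Artin, M.: \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra {\bf 29} (1974).

\bibitem{BO} Berthelot, P., Ogus, A.: \emph{$F$-isocrystals and de Rham cohomology I}, Invent. Math. {\bf 72} (1983).

\bibitem{DA} D'Addezio, M.: \emph{The monodromy groups of lisse sheaves and overconvergent $F$-isocrystals}, Selecta Math. {\bf 26} (2020).

\bibitem{DvH} D'Addezio, M., van Hoften, P.: \emph{Hecke orbits on Shimura varieties of Hodge type}, preprint (2022).

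\bibitem{De} Deligne, P.: \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle} and \emph{Cristaux ordinaires et coordonn\'ees canoniques}, in: Lect. Notes in Math. {\bf 868}, Springer (1981).

\bibitem{DK1} Dolgachev, I., Keum, J.: \emph{Wild $p$-cyclic actions on K3 surfaces}, J. Algebraic Geom. {\bf 10} (2001).

\bibitem{DK2} Dolgachev, I., Keum, J.: \emph{Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic}, Ann. of Math. {\bf 169} (2009).

\bibitem{DK3} Dolgachev, I., Keum, J.: \emph{K3 surfaces with a symplectic automorphism of order 11}, JEMS {\bf 11} (2009).

\bibitem{GS} Garbagnati, A., Sarti, A.: \emph{Symplectic automorphisms of prime order on K3 surfaces}, J. Algebra {\bf 318} (2007).

\bibitem{GK} van der Geer, G., Katsura, T.: \emph{On a stratification of the moduli of K3 surfaces}, JEMS {\bf 2} (2000).

\bibitem{IL} Ito, H., Liedtke, C.: \emph{Elliptic K3 surfaces with $p^n$-torsion sections}, J. Algebraic Geom. {\bf 22} (2013).

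\bibitem{IIK} Ito, K., Ito, T., Koshikawa, T.: \emph{CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, Forum Math. Sigma {\bf 9} (2021).

\bibitem{J} Jang, J.: \emph{A lifting of an automorphism of a K3 surface over odd characteristic}, IMRN (2017).

\bibitem{Ka} Katz, N.: \emph{Slope filtration of $F$-crystals}, Ast\'erisque {\bf 63} (1979).

\bibitem{KM} Katz, N., Messing, W.: \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. {\bf 23} (1974).

\bibitem{Ke} Keum, J.: \emph{Orders of automorphisms of K3 surfaces}, Adv. Math. {\bf 303} (2016).

\bibitem{KMP} Kim, W., Madapusi Pera, K.: \emph{2-adic integral canonical models}, Forum Math. Sigma {\bf 4} (2016).

\bibitem{Ko} Kond\=o, S.: \emph{Automorphisms of algebraic K3 surfaces which act trivially on Picard groups}, J. Math. Soc. Japan {\bf 44} (1992).

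\bibitem{LZ} Langer, A., Zink, T.: \emph{Grothendieck--Messing deformation theory for varieties of K3 type}, Tunis. J. Math. {\bf 1} (2019).

\bibitem{LMau} Lieblich, M., Maulik, D.: \emph{A note on the cone conjecture for K3 surfaces in positive characteristic}, Math. Res. Lett. {\bf 25} (2018).

\bibitem{LM} Liedtke, C., Matsumoto, Y.: \emph{Good reduction of K3 surfaces}, Compos. Math. {\bf 154} (2018).

\bibitem{MP} Madapusi Pera, K.: \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. {\bf 201} (2015).

\bibitem{Mau} Maulik, D.: \emph{Supersingular K3 surfaces for large primes}, Duke Math. J. {\bf 163} (2014).

\bibitem{N1} Nikulin, V.V.: \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trans. Moscow Math. Soc. {\bf 38} (1980).

\bibitem{N2} Nikulin, V.V.: \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. {\bf 14} (1980).

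\bibitem{N3} Nikulin, V.V.: \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections}, J. Soviet Math. {\bf 22} (1983).

\bibitem{Nu} Nukui, H.: \emph{Classification of finite symplectic automorphism groups of K3 surfaces in characteristic 5}, arXiv:2612.51070.

\bibitem{NO} Nygaard, N., Ogus, A.: \emph{Tate's conjecture for K3 surfaces of finite height}, Ann. of Math. {\bf 122} (1985).

\bibitem{O} Ogus, A.: \emph{Supersingular K3 crystals}, Ast\'erisque {\bf 64} (1979).

\bibitem{OM} O'Meara, O.T.: \emph{Introduction to quadratic forms}, Springer (1963).

\bibitem{RS} Rudakov, A.N., Shafarevich, I.R.: \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. {\bf 22} (1983).

\bibitem{S} Sch\"utt, M.: \emph{K3 surfaces with an automorphism of order 11}, Tohoku Math. J. {\bf 65} (2013).

\bibitem{WZ} Wang, B., Zheng, Z.: \emph{Finite symplectic automorphism groups of K3 surfaces in characteristic seven}, arXiv:2610.25251.

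\end{thebibliography}
\end{document}
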